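\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}

\title{Repairing Stable Matchings:\\ The Cost of a Change in Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an agent in a market with $n$ workers and $n$ firms changes its preferences, a new stable matching can be computed in $O(n^2)$ time. We ask whether the old one can be repaired faster. Under the Online Matrix--Vector conjecture, the worst-case cost is $n^{2-o(1)}$ per change, even if only one worker and one firm ever change their lists.

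Our main result is a deterministic algorithm that maintains an exactly stable matching in every market and breaks the quadratic bound in two broad settings.
\begin{enumerate}
\item For \emph{arbitrary} preferences and changes, fixed in advance, it takes truly subquadratic expected amortized time as soon as $n^{\Omega(1)}$ random agents stay out of the market. If the participation rate of each side is uniform in $[1-\eps,1]$, the time per change is $\Ot(n^{4/3}\eps^{-2/3})$.
\item If all but $k$ agents rank their partners by a common score on pairs, it takes $\Ot((k+1)n)$ amortized time per change. For constant $k$ this is optimal up to logarithmic factors.
\end{enumerate}
For common scores and $m$ acceptable pairs, a second algorithm maintains the matching implicitly in $\Ot(m^{2/3}+d)$ amortized time per new list of length $d$. For short lists this is far below the number of partners that one change can alter.
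\end{abstract}

\section{Introduction}

The Deferred Acceptance algorithm of Gale and Shapley~\cite{GS} finds a stable matching in time linear in the total length of the preference lists. A market, however, is seldom solved only once. Agents join, leave and revise their lists, and each such event may create a blocking pair.

One response is to choose a matching that survives the change. Mai and Vazirani~\cite{MV} and Gangam, Mai, Raju and Vazirani~\cite{GMRV22,GMRV26} study these \emph{robust} stable matchings. They classify a change by its type $(p,q)$, the numbers of workers and firms whose lists are altered. A robust matching may fail to exist after a single swap in a single list, and then the matching has to be repaired.

The classical repair follows a chain of proposals from the agent that changed~\cite{RV,BRR}. This chain can contain $\Theta(n^2)$ proposals, as many as a fresh run of Deferred Acceptance. Yet the new list and the new matching have only $O(n)$ entries, and the rest of the market was known beforehand.

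\begin{question}\label{q:main}
When can a stable matching be repaired substantially faster than it can be recomputed?
\end{question}

\subsection{Our contributions}

We first locate the worst-case barrier. If a fixed set of constantly many agents on one side makes all the changes, linear time per change suffices after polynomial preprocessing. Once one worker and one firm may change, the cost is $n^{2-o(1)}$ under the Online Matrix--Vector (OMv) conjecture. This holds whichever stable matching is maintained.

Our main contribution is a repair algorithm that avoids this cost in large classes of markets. It follows the classical proposal chain but skips proposals that are certain to fail. To do so it keeps logarithmically many nested shortlists for each agent, one for each time scale. Its running time is governed by the number of \emph{contested} pairs in a period: pairs in which each agent, at some time, prefers the other to its partner. We prove two structural bounds on this number.

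The first bound concerns \emph{aligned} markets, in which the two agents of a pair value it by the same score, such as distance or match quality. There, $L$ changes contest only $O(nL)$ pairs, which gives near-linear update time. The bound loses a factor $k+1$ if $k$ agents have arbitrary lists.

The second bound makes no assumption on preferences. An adversary fixes all lists and all changes, and then a few random agents stay out of the market. Polynomially many absences, however small the exponent, make the update time truly subquadratic. Under OMv, $n^{o(1)}$ absences do not suffice. The algorithm is the same in both settings and does not need to know which one applies.

Finally, when lists are short, even linear time is no gain over recomputation. For aligned markets we give a sublinear data structure that answers partner queries. Table~\ref{tab:summary} collects the results. The lower bounds are conditional, and we do not know whether the exponents $4/3$, $5/3$ and $2/3$ are optimal.

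\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Preferences & Changes & Time per change & \\
\midrule
Arbitrary & type $(0,q)$, constant $q$ & $O(n)$ & Prop.~\ref{prop:oneside}\\
Arbitrary & type $(1,1)$ & $n^{2-o(1)}$ under OMv & Thm.~\ref{thm:omv}\\
Arbitrary, participation rate $1-\eps$ & any & $\Ot(n^{5/3}\eps^{-1/3})$ & Thm.~\ref{thm:random}\\
Arbitrary, rates uniform in $[1-\eps,1]$ & any & $\Ot(n^{4/3}\eps^{-2/3})$ & Thm.~\ref{thm:random}\\
Aligned, up to $k$ agents & any & $\Ot((k+1)n)$ & Thm.~\ref{thm:aligned}\\
Aligned, $m$ pairs & list of length $d$ & $\Ot(m^{2/3}+d)$ & Thm.~\ref{thm:sparse}\\
\bottomrule
\end{tabular}
\caption{The cost of keeping a matching stable. In the first two rows the same agents make all the changes. The last four bounds are amortized, and $\Ot$ hides logarithmic factors.}
\label{tab:summary}
\end{table}

\section{Related Work}

Finding a stable matching from scratch requires $\Omega(n^2)$ queries to the lists~\cite{NH,GNOR}. These bounds do not apply once the market has been preprocessed. Repair by proposal chains goes back to Roth and Vande Vate~\cite{RV} and to Blum, Roth and Rothblum~\cite{BRR}; see also Bir\'o, Cechl\'arov\'a and Fleiner~\cite{BCF}. It takes $O(m)$ time per change. We know of no earlier polynomial improvement on this bound in either of our two settings.

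Other work on changing preferences measures different costs. Bredereck et al.~\cite{BCKLN} and Boehmer et al.~\cite{BHN} minimize the distance between the old and the new matching. Kanade et al.~\cite{KLM} keep the number of blocking pairs small under unobserved random swaps. Gonczarowski and Thomas~\cite{GT} count the bits needed to describe the effect of one list on the outcome of Deferred Acceptance.

Aligned preferences are also known as globally ranked pairs~\cite{ALMO}. Their unique stable matching is the greedy matching. Behnezhad et al.~\cite{BDHSS} maintain the greedy matching in polylogarithmic time when the order of the edges is \emph{random}. In our results the order is arbitrary. Our participation model is a form of smoothed analysis~\cite{ST}. For uniformly random lists, Ashlagi, Kanoria and Leshno~\cite{AKL} showed how strongly a small imbalance affects the stable matchings.

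Several of our tools have precedents. Nested time scales appear in Eppstein's offline algorithm for minimum spanning trees~\cite{Epp}. The comparison of two nearby participation rates is the sprinkling method from random graphs. The view of greedy and stable matchings as comparator networks, and their connection with directed reachability, go back to Mayr and Subramanian~\cite{MS} and to Feder. Lemma~\ref{lem:swap} is an analogue of the flip in pseudoline arrangements with contacts~\cite{PP}. Our lower bounds encode arcs as precedences between rotations, following Irving and Leather~\cite{IL}, and use standard hard instances of dynamic reachability~\cite{AV,HKNS,JX}.

\section{Model and Preliminaries}

\subsection{Stable matchings}

An instance consists of workers, firms and a set of acceptable worker--firm pairs. Each agent $a$ orders its acceptable partners strictly by $>_a$ and ranks $\bot$, being unmatched, last. We write $M(a)$ for the partner of $a$ in a matching $M$. An acceptable pair $ab$ \emph{blocks} $M$ if $b>_aM(a)$ and $a>_bM(b)$. A matching is \emph{stable} if no pair blocks it.

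Every set $S$ of agents induces an instance. Among its stable matchings there is one, $M^W(S)$, that is best for every worker and worst for every firm. Symmetrically, there is a firm-optimal one, $M^F(S)$. We use two standard facts.

\begin{fact}[\cite{GSo}; see \cite{RS}, Section 2.5]\label{fact:mono}
Let $S'$ arise from $S$ by adding workers and removing firms. Every worker in $S$ weakly prefers $M^W(S)$ to $M^W(S')$, and every firm in $S'$ weakly prefers $M^W(S')$ to $M^W(S)$. The same holds for $M^F$.
\end{fact}

\begin{fact}[\cite{GI}, Section 1.3]\label{fact:opp}
Let $M$ and $M'$ be stable in the same instance. Of the two agents in a pair of $M'\setminus M$, one prefers $M$ and the other prefers $M'$.
\end{fact}

\subsection{Changing markets}

We describe a history by one large instance, the \emph{pool}, and by sets $S_0,S_1,\dots,S_T$ of \emph{present} agents. Each $S_t$ has at most $n$ workers and at most $n$ firms, where $n\ge2$. In \emph{step} $t$ at most one agent arrives or departs, and departed agents do not return. The task is to maintain a stable matching $M_t$ of $S_t$.

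A change of preferences takes two steps: the agent departs, and a \emph{copy} with the new list arrives. The copy may keep the positions of the original in the other lists, as in~\cite{GMRV26}, or take new ones. The algorithm learns of an agent and its acceptable present partners when the agent arrives. It can compare two known agents in a list in constant time, for example by ranks or scores.

\subsection{Proposal chains}

Suppose the current matching is stable, and a worker arrives or a firm departs. We call this a \emph{worker step}. At most one worker is now \emph{free}. It is either the newcomer, who starts at the top of its list, or the partner of the departed firm, who resumes just below that firm.

The free worker proposes down its list. A firm accepts if it prefers the proposer to its partner. That partner becomes free and resumes just below the firm. The \emph{chain} ends when an unmatched firm accepts or the free worker exhausts its list.

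Workers only move down their lists and firms only move up. Every firm that a worker has passed holds someone better. Hence the current matching is always stable for the market without the free worker, and the final matching is stable. In a \emph{firm step}, a firm arrives or a worker departs, and the roles are exchanged.

The following property is known~\cite{BRR,BCF}. We include a proof for completeness.

\begin{lemma}\label{lem:chain}
Suppose a worker step leads from $S$ to $S'$. Every agent of $S\cap S'$ whose partner changes ends the chain with its partner in $M^W(S')$.
\end{lemma}

\begin{proof}
Let $M$ be the initial matching and $M^*=M^W(S')$. Let $X$ be the workers of $S$ that strictly prefer $M^*$ to $M$. Let $Y$ be the firms of $S'$ that strictly prefer $M$ to $M^*$. Since $M$ is stable, $M^*$ maps $X$ injectively into $Y$. Since $M^*$ is stable, $M$ maps $Y$ injectively into $X$. Thus $M^*(X)=Y$ and $M(Y)=X$. In particular, the first free worker is not in $X$.

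We claim that every proposal goes from some $w\notin X$ to some $f\ge_wM^*(w)$. Suppose this has held so far. By the stability of $M^*$, each such proposal satisfies $M^*(f)\ge_fw$. So the firms in $Y$ have rejected all proposals, and no worker in $X$ has become free. A firm $f\notin Y$ has never held a worker better than $M^*(f)$, so it has never rejected $M^*(f)$. A worker $w\notin X$ starts weakly above $M^*(w)$, which is not in $Y$. It has therefore not moved past $M^*(w)$, and the claim follows.

So every $w\notin X$ ends with a partner at least as good as $M^*(w)$. The final matching is stable and $M^*$ is worker-optimal, so this partner is $M^*(w)$. A firm whose partner changes ends with a worker outside $X$, and hence with its $M^*$-partner.
\end{proof}

\subsection{The OMv conjecture}

The conjecture states that $N$ Boolean vectors, given one at a time, cannot be multiplied by an $N\times N$ Boolean matrix in total time $O(N^{3-\gamma})$ for any $\gamma>0$, even with error probability $1/3$.

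\begin{fact}[\cite{HKNS}]\label{fact:omv}
Assume OMv, and let $\gamma>0$. No algorithm can preprocess an $N\times N$ Boolean matrix $Z$ in polynomial time and then compute the Boolean product $u^{\top}Zv$ for $N$ pairs $(u,v)$, given one at a time, in total time $O(N^{3-\gamma})$ with error probability at most $1/3$.
\end{fact}

\section{Results}

Section~\ref{sec:worst} treats the worst case. Section~\ref{sec:alg} presents the shortlist algorithm, and Sections~\ref{sec:aligned} and~\ref{sec:random} analyze it in our two settings. Section~\ref{sec:sparse} treats short lists.

\subsection{A Threshold for Worst-Case Repair}\label{sec:worst}

In this section lists are complete, and a change permutes one list and leaves all others intact.

\begin{proposition}\label{prop:oneside}
Fix a constant $q$ and a set of $q$ agents on the same side. After $n^{q+O(1)}$ preprocessing time, a stable matching can be found in $O(n)$ time for any new lists of these agents.
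\end{proposition}

\begin{proof}
By symmetry, let the agents be workers $w_1,\dots,w_q$. For every tuple $(f_1,\dots,f_q)$ of firms or $\bot$, store the firm-optimal matching of the market in which only $f_i$ is acceptable to $w_i$. Given the new lists, start with each $f_i$ at the top of the list of $w_i$. While the stored matching leaves some $w_i$ with $f_i\ne\bot$ unmatched, advance $f_i$ to the next entry. This takes $O(qn)$ lookups.

When $w_i$ advances, the firm it passes holds a better worker. The stored matching is also stable for the market without $w_i$. By firm-optimality and Fact~\ref{fact:mono}, every firm is therefore weakly better off in the next stored matching. So no passed firm blocks with $w_i$ at the end, and the last stored matching is stable for the new lists.
\end{proof}

We now show that one worker and one firm can pose reachability queries. Let $(V,E)$ be an acyclic digraph and $X,Y\subseteq V$. Create workers $a_v,b_v$ and firms $c_v,d_v$ for each $v\in V$. Add workers $w^*,w_0$ and firms $f^*,f_0$. The lists begin as follows, with any order inside braces. All remaining agents are appended in any order.
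\[
\begin{array}{ll@{\qquad\qquad}ll}
a_v:& c_v,\ f^*,\ \{c_u: vu\in E\},\ d_v & c_v:& b_v,\ w^*,\ \{a_u:u\ne v\},\ a_v\\
b_v:& d_v,\ c_v & d_v:& a_v,\ b_v\\
w^*:& \{c_v:v\in X\},\ f_0 & f^*:& \{a_v:v\in Y\},\ w_0\\
w_0:& f^* & f_0:& w^*
\end{array}
\]

\begin{lemma}\label{lem:reach}
If no vertex of $Y$ is reachable from $X$, then every stable matching contains $w^*f_0$. Otherwise none does.
\end{lemma}

\begin{proof}
Let $R$ be the set reachable from $X$, and suppose $R\cap Y=\emptyset$. Let $M$ consist of $w^*f_0$ and $w_0f^*$, of $a_vd_v$ and $b_vc_v$ for $v\in R$, and of $a_vc_v$ and $b_vd_v$ for $v\notin R$. If a worker prefers a firm other than $f^*$ to its partner, then that firm has its first choice. The workers that prefer $f^*$ are the $a_v$ with $v\in R$, and $f^*$ prefers $w_0$ to them. So $M$ is stable. If another stable matching paired $f_0$ with $w\ne w^*$, then $f_0$ would prefer $M$. Fact~\ref{fact:opp} would give $f_0>_wM(w)$, which holds for no such $w$.

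Conversely, let $M$ be stable with $w^*f_0\in M$. Each agent other than $w_0$ and $f_0$ is the first choice of its last displayed entry, so its partner is displayed. Call $v$ \emph{stray} if $M(a_v)\notin\{c_v,d_v\}$. If $v$ is stray, then $M(d_v)=b_v$, and so $M(c_v)=a_u$ for some $u\ne v$. Then $uv\in E$ and $u$ is stray. As the digraph is acyclic, no vertex is stray. In particular, $M(f^*)=w_0$.

Let $R'=\{v:M(a_v)=d_v\}$. This set contains $X$, since otherwise some $w^*c_v$ blocks. No arc $vu$ leaves it, since otherwise $a_vc_u$ blocks. It avoids $Y$, since otherwise some $a_vf^*$ blocks. Hence $Y$ is not reachable from $X$.
\end{proof}

\begin{theorem}\label{thm:omv}
Assume OMv, and let $\gamma>0$. No algorithm with polynomial preprocessing can process $n$ changes in total time $O(n^{3-\gamma})$ and report, after each, the partner of a given worker in some stable matching. This holds even if one worker and one firm make all the changes.
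\end{theorem}

\begin{proof}
Let the vertices be the rows and columns of $Z$, with an arc from row $i$ to column $j$ when $Z_{ij}=1$. Then $n=4N+2$. Given $(u,v)$, let $X$ and $Y$ be their supports. This changes only the lists of $w^*$ and $f^*$. By Lemma~\ref{lem:reach}, the partner of $w^*$ is $f_0$ exactly when $u^{\top}Zv=0$. Apply Fact~\ref{fact:omv}.
\end{proof}

The same bound holds for deciding whether a robust stable matching exists. Take the instance with $X=Y=\emptyset$ as the base. All its stable matchings contain $w^*f_0$, and they include the matching $M$ constructed above. So the base and the changed instance share a stable matching exactly when $u^{\top}Zv=0$.

Even the smallest changes are hard for algorithms that avoid fast matrix multiplication. Such algorithms are conjectured to need $N^{K-o(1)}$ time to detect a $K$-clique in an $N$-vertex graph; see~\cite{JX}.

\begin{theorem}\label{thm:swap}
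Suppose an algorithm with polynomial preprocessing handles partner queries, and swaps of adjacent entries in workers' lists, in amortized time $O(n^{2-\gamma})$, where $0<\gamma<1$. For every sufficiently large constant $K$, a combinatorial reduction then detects $K$-cliques in time $O(N^{K-\gamma})$.
\end{theorem}

\begin{proof}
Take four layers, each a copy of the vertex set, and direct arcs between consecutive layers along the edges of the graph. Split every vertex into an entry and an exit, joined by one arc. Let $X$ be the entries of layer 1 and $Y$ the exits of layer 4. Then $n=O(N)$. An entry $v$ has a single outgoing arc $vu$. Swapping $c_u$ and $d_v$ in the list of $a_v$ switches this arc off or on.

For each $(K-3)$-clique, switch on exactly its common neighbors in layers 2 and 3. Then, for each common neighbor $x$ in turn, switch on only $x$ in layers 1 and 4, and query $w^*$. A path from $X$ to $Y$ is a triangle that completes a $K$-clique. There are $O(N^{K-2})$ operations, and for large $K$ their time bound dominates the preprocessing.
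\end{proof}

\subsection{The Shortlist Algorithm}\label{sec:alg}

From now on $M_0$ is the worker-optimal matching of $S_0$, and $M_t$ is obtained from $M_{t-1}$ by the proposal chain.

\begin{definition}
A \emph{window} of length $L\ge1$ is a set of times $I=\{s,\dots,s+L\}$. An agent is \emph{permanent} if it is present throughout $I$. An acceptable pair $ab$ of permanent agents is \emph{contested} if $b>_aM_t(a)$ and $a>_bM_{t'}(b)$ for some $t,t'\in I$. We write $C(I)$ for the set of contested pairs.
\end{definition}

Since $M_t$ and $M_{t'}$ are stable, a contested pair satisfies
\begin{equation}\label{eq:cross}
M_{t'}(a)>_a b>_aM_t(a)\qquad\text{and}\qquad M_t(b)>_ba>_bM_{t'}(b).
\end{equation}

Let $J=\lfloor\log_2n\rfloor+1$. For $0\le j<J$, divide the steps into consecutive \emph{level-$j$ phases} of $2^j$ steps. Each present agent $a$ has pointers
\[
\ell_0(a)\ \ge_a\ \ell_1(a)\ \ge_a\ \cdots\ \ge_a\ \ell_J(a)=\bot
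\]
into its list. For $j<J$, the pointer $\ell_j(a)$ is the lowest position that $a$ has reached in the current level-$j$ phase. For $1\le j\le J$, the \emph{shortlist graph} $G_j$ consists of the acceptable pairs $ab$ of present agents such that
\begin{equation}\label{eq:short}
b\ge_a\ell_j(a)\qquad\text{and}\qquad a\ge_b\ell_j(b).
\end{equation}
Thus $G_J$ contains all acceptable present pairs. Each agent keeps its neighbors in each $G_j$ in a balanced search tree ordered by preference, with a pointer to the worst one.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{ShortlistRepair} (one step; $M$ is the current matching):
\begin{enumerate}
\item For every level $j<J$ at which a phase begins, set $\ell_j(a)=M(a)$ for all $a$. If $j\ge1$, also set $G_j=M$.
\item If an agent arrives, add its pairs to $G_J$, put its pointers $\ell_0,\dots,\ell_{J-1}$ above the top of its list, and make it free. If an agent departs, delete its pairs and make its partner, if any, free.
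\item While some agent $a$ is free:
\begin{enumerate}
\item Find the least $j\ge1$ such that $a$ has a neighbor in $G_j$ strictly below $\ell_{j-1}(a)$. Let $b$ be the best such neighbor. If there is no such $j$, let $j=J$ and $b=\bot$.
\item Move every pointer of $a$ that is above $b$ down to $b$. If $b=\bot$, leave $a$ unmatched and stop.
\item Add $ab$ to every $G_i$ for which it now satisfies~\eqref{eq:short}.
\item If $a>_bM(b)$, match $a$ with $b$ and make the former partner of $b$, if any, free.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:correct}
The algorithm maintains the graphs $G_j$ and has the same outcome as the proposal chain.
\end{lemma}

\begin{proof}
Line 1 is correct because, by stability, only the pairs of $M$ satisfy~\eqref{eq:short} after the reset. The pointers stay ordered, since a level is reset together with all lower levels. Line 2 clearly preserves the definition of $G_j$.

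In line 3, the pointer $\ell_0(a)$ is the current position of $a$ in its list. Consider a present agent $c$ that is skipped, so $\ell_0(a)>_ac>_ab$. Choose $i$ with $\ell_{i-1}(a)>_ac\ge_a\ell_i(a)$. Then $i\le j$, and the choice of $j$ and $b$ shows that $ac\notin G_i$. Hence $\ell_i(c)>_ca$. The agent $c$ has only improved during this step, so
\[
M(c)\ \ge_c\ \ell_0(c)\ \ge_c\ \ell_i(c)\ >_c\ a .
\]
Thus $c$ would have rejected $a$.

The skipped pair also needs no update. It fails~\eqref{eq:short} at $c$ on all levels up to $i$. On higher levels the condition at $a$ held already. So $ab$ is the only pair whose membership in some shortlist graph can change.
\end{proof}

\begin{theorem}\label{thm:alg}
Let $\beta\ge n$, and suppose that $|C(I)|\le\beta L$ for every window $I$ of length $L\le n$. Then \textsc{ShortlistRepair} processes $T$ steps in time $O((n^2+\beta T)\log^2n)$, including initialization. If the hypothesis holds in expectation, so does the conclusion.
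\end{theorem}

\begin{proof}
Initialization takes $O(n^2\log n)$ time. Resetting pointers and maintaining $G_J$ take $O(n\log n)$ time per step. An iteration of line 3 takes $O(\log n)$ time, plus $O(\log n)$ for each insertion. We charge deletions to insertions. At most one iteration per step has $b=\bot$.

Suppose $a$ selects $b$ at level $j$. Then $\ell_{j-1}(a)$ stays at or below $b$ until the level-$(j-1)$ phase ends. So $a$ selects $b$ at level $j$ at most once in that phase.

Consider a level-$j$ phase with $1\le j<J$. Let $I$ be its window, including the time just before its first step, and let $L$ be its length. Each pair is inserted into $G_j$ at most once in this phase and is selected at level $j$ at most four times. The pointer $\ell_j(a)$ is never below the worst partner that $a$ has at the times in $I$. So a pair that enters $G_j$ is contested, or belongs to some $M_t$ with $t\in I$, or has an endpoint that is not permanent. There are $|C(I)|+O(nL)$ such pairs. Level $j$ therefore costs $O(\beta T\log n)$ in total.

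Finally, a level-$(J-1)$ phase involves $O(n^2)$ pairs, each selected at level $J$ at most twice. Every such phase except the last has more than $n/2$ steps. So level $J$ costs $O((n^2+nT)\log n)$. Summing over the levels gives the bound.
\end{proof}

\subsection{Aligned Preferences}\label{sec:aligned}

Suppose the acceptable pairs of the pool have distinct positive \emph{scores}. An agent is \emph{regular} if it ranks its pairs by decreasing score. The history is \emph{aligned up to $k$ agents} if at most $k$ irregular agents are present at any time. The pairs of an arriving agent may have any scores.

The case $k=0$ includes agents in a metric space who prefer nearer partners. It also includes markets in which all firms share one ranking of the workers. If $p$ workers and $q$ firms of an aligned market permute their lists arbitrarily, we may take $k=p+q$.

Let $\sigma_t(a)$ be the score of the pair of $a$ in $M_t$, or $0$ if $a$ is unmatched.

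\begin{lemma}\label{lem:width}
Let $\theta\ge0$. Among the agents present at times $t-1$ and $t$, at most $2(k+1)$ satisfy exactly one of $\sigma_{t-1}(a)>\theta$ and $\sigma_t(a)>\theta$.
\end{lemma}

\begin{proof}
Consider the pairs of score above $\theta$ that lie in exactly one of $M_{t-1}$ and $M_t$. They form disjoint paths and cycles, and the agents in question are endpoints of the paths. Suppose all agents of some component are regular and present at both times. Its pair of highest score lies in one of the two matchings. Both agents of that pair have a lower score in the other matching, so the pair blocks it. Hence every component contains the arriving or departing agent, or an irregular agent present at both times. So there are at most $k+1$ components.
\end{proof}

\begin{theorem}\label{thm:aligned}
On a history aligned up to $k$ agents, \textsc{ShortlistRepair} processes $T$ steps in time $O((n^2+(k+1)nT)\log^2n)$. It does not need to know the scores or the irregular agents.
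\end{theorem}

\begin{proof}
Fix a window $I$ of length $L$. Give each permanent agent the half-open interval
\[
R_a=\Big[\min_{t\in I}\sigma_t(a),\ \max_{t\in I}\sigma_t(a)\Big).
\]
If $\theta\in R_a$, then the truth value of $\sigma_t(a)>\theta$ changes during $I$. By Lemma~\ref{lem:width}, each $\theta$ lies in at most $2(k+1)L$ intervals. If two intervals meet, one contains the left endpoint of the other. There are at most $2n$ intervals, so at most $4(k+1)nL$ pairs of them meet.

By~\eqref{eq:cross}, the score of a contested pair of regular agents lies in both of their intervals. At most $kn$ further contested pairs contain an irregular agent. So $|C(I)|=O((k+1)nL)$, and Theorem~\ref{thm:alg} applies.
\end{proof}

One change can alter $\Omega(n)$ partners even when $k=0$. For example, let each side share one ranking of the other, and move the best worker to the bottom. So for constant $k$, Theorem~\ref{thm:aligned} is optimal up to logarithmic factors among algorithms that store the matching explicitly. For unrestricted $k$ it meets the bound of Theorem~\ref{thm:omv}.

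\subsection{Arbitrary Preferences with Random Participation}\label{sec:random}

An adversary fixes the pool and a schedule $\hat S_0,\dots,\hat S_T$, with at most $n$ agents per side at each time. Each agent $a$ then draws an independent uniform number $\xi_a\in[0,1]$, except that a copy inherits the number of its original. A worker \emph{participates} if $\xi_a\le\alpha_W$, and a firm participates if $\xi_a\le\alpha_F$. The set $S_t$ consists of the participants in $\hat S_t$. Nothing happens in the steps of the other agents.

For $0<\eps\le1/2$ we consider two choices of rates, each with a parameter $\lambda\ge1$.
\begin{itemize}
\item \emph{Random rates:} $\alpha_W$ and $\alpha_F$ are uniform in $[1-\eps,1]$, independent of each other and of the numbers $\xi_a$. Put $\lambda=1/\eps$.
\item \emph{Fixed rates:} $\alpha_W=\alpha_F=1-\eps$. Put $\lambda=\sqrt{n/\eps}$.
\end{itemize}

\begin{theorem}\label{thm:random}
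For every pool and schedule, \textsc{ShortlistRepair} processes $T$ steps in expected time
\[
O\big((n^2+(\lambda n^2)^{2/3}\,T)\log^2n\big).
\]
The amortized time is thus $\Ot(n^{4/3}\eps^{-2/3})$ for random rates and $\Ot(n^{5/3}\eps^{-1/3})$ for fixed rates.
\end{theorem}

The proof compares the market with a slightly smaller one. A chain that displaces many workers soon meets one who is missing from the smaller market, and we can stop it there. The remaining movement is bounded by the difference between the two markets. This difference is small on average, because agents move monotonically as one side grows.

Fix a window $I=\{s,\dots,s+L\}$ with $L\le n$. Let $\hat P$ be the agents scheduled throughout $I$, so the permanent agents are the participants in $\hat P$. Define the \emph{height} of $a$ in a matching $M$ by
\[
h_a(M)=\begin{cases}
|\{b\in\hat P: b>_aM(a)\}|&\text{if $a$ is a worker},\\
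|\{b\in\hat P: M(a)>_ab\}|&\text{if $a$ is a firm},
\end{cases}
\]
where $b$ ranges over the acceptable partners of $a$. Heights lie between $0$ and $n$. They weakly increase in worker steps and weakly decrease in firm steps. Among the stable matchings of a set $S$, the matching $M^W(S)$ minimizes every height. The \emph{rise} of a permanent agent is
\[
r_a=\max_{t\in I}h_a(M_t)-h_a(M_s).
\]

\begin{lemma}\label{lem:rise}For $0<\delta\le1/2$ there is a random set $D$ of permanent agents with
\[
\mathbb E\,|D|^2=O(L^2/\delta^2)\qquad\text{and}\qquad
\mathbb E\sum_{a\notin D}r_a=O(\lambda n^2\delta),
\]
where the sum is over permanent agents.
\end{lemma}

\begin{proof}
For real $\alpha$, let $S(\alpha)$ consist of the permanent firms and of all workers with $\xi_w\le\alpha$ that are scheduled at some time in $I$. For $a\in\hat P$, put $g_a(\alpha)=h_a(M^W(S(\alpha)))$ if $a\in S(\alpha)$, and $g_a(\alpha)=0$ otherwise. By Fact~\ref{fact:mono}, each $g_a$ is nondecreasing. So is
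\[
\Phi(\alpha)=\sum_{a\in\hat P}g_a(\alpha),\qquad\text{and}\qquad 0\le\Phi\le2n^2 .
\]

\emph{A ceiling on heights.} Let $a$ be permanent. If its height increases in step $t$, then Lemma~\ref{lem:chain} gives $h_a(M_t)=h_a(M^W(S_t))$. The set $S(\alpha_W)$ arises from $S_t$ by adding workers and removing firms, so this height is at most $g_a(\alpha_W)$. Therefore
\begin{equation}\label{eq:ceiling}
r_a\le\max\{0,\ g_a(\alpha_W)-h_a(M_s)\}.
\end{equation}

\emph{Truncated chains.} Call a permanent worker \emph{marked} if $\xi_w>\alpha_W-\delta$. For the analysis only, transform $S_s$ into $S(\alpha_W)$ by at most $L$ worker steps, starting from the matching $M_s$. Run the proposal chain in each step, with one modification. When a marked worker becomes free, remove it from the market and end the chain. This preserves stability.

The result is a stable matching $M'$ of a set $S'$ with $S(\alpha_W-\delta)\subseteq S'\subseteq S(\alpha_W)$. Let $D$ consist of the permanent workers that became free and the permanent firms that accepted a proposal. A permanent agent $a\notin D$ has kept its partner, so
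\[
h_a(M_s)=h_a(M')\ge h_a(M^W(S'))\ge g_a(\alpha_W-\delta).
\]
Together with~\eqref{eq:ceiling}, this gives
\begin{equation}\label{eq:sum}
\sum_{a\notin D}r_a\le\Phi(\alpha_W)-\Phi(\alpha_W-\delta).
\end{equation}

\emph{The size of $D$.} Condition on the rates and on the set of all participants. This determines $M_s$. The permanent workers are then marked independently, each with probability $\delta/\alpha_W\ge\delta$. Reveal the mark of a worker when it first becomes free. At most $L$ revealed workers are marked, since each ends a chain.

The number $Q$ of revealed workers is therefore stochastically dominated by a sum of $L$ geometric variables of mean $1/\delta$. Hence $\mathbb E\,Q^2\le2L^2/\delta^2$. The firms in $D$ end with distinct workers that have been free. At most $L$ of these workers are not permanent, so $|D|\le2Q+L$. This proves the first bound.

\emph{The increment of $\Phi$.} For random rates, condition on $\alpha_F$ and on all $\xi_a$. Then $\Phi$ is a fixed function, and the right side of~\eqref{eq:sum} has mean
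\[
\frac1\eps\int_{1-\eps}^1\big(\Phi(\alpha)-\Phi(\alpha-\delta)\big)\,d\alpha
\ \le\ \frac1\eps\int_{1-\delta}^1\Phi(\alpha)\,d\alpha
\ \le\ \frac{2n^2\delta}{\eps}.
\]

For fixed rates, condition on the participating firms. Then $\Phi(\alpha)$ is a fixed function of at most $2n$ independent bits of mean $\alpha$. The Kullback--Leibler divergence of a bit of mean $1-\eps-\delta$ from one of mean $1-\eps$ is at most $\delta^2/(\eps(1-\eps))\le2\delta^2/\eps$. By Pinsker's inequality, the two product distributions are within total variation distance $\delta\sqrt{2n/\eps}$. So the right side of~\eqref{eq:sum} has mean at most $2n^2\delta\sqrt{2n/\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Exchanging workers and firms gives heights $h'_a$, rises $r'_a$ and a set $D'$ with the same bounds.

Let $ab$ be contested. By~\eqref{eq:cross}, the partner of $a$ is strictly above $b$ at one time in $I$ and strictly below $b$ at another. One of $r_a,r'_a$ counts the agents of $\hat P$ that $a$ prefers to its partner at some time in $I$ but not at time $s$. The other counts those that $a$ ranks below its partner at some time in $I$ but not at time $s$. So $b$ is counted, and $a$ lies in at most $r_a+r'_a$ contested pairs. It follows that
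\[
|C(I)|\le|D\cup D'|^2+\sum_{a\notin D}r_a+\sum_{a\notin D'}r'_a .
\]
By Lemma~\ref{lem:rise}, $\mathbb E\,|C(I)|=O(L^2/\delta^2+\lambda n^2\delta)$. Take $\delta=\frac12\big(L^2/(\lambda n^2)\big)^{1/3}$, which is at most $1/2$. Then
\[
\mathbb E\,|C(I)|=O\big((\lambda n^2L)^{2/3}\big).
\]
Theorem~\ref{thm:alg} applies with $\beta=O((\lambda n^2)^{2/3})$.
\end{proof}

\begin{remark}
For $\eps=n^{\gamma-1}$, the expected number of absent agents at any time is $O(n^\gamma)$. The amortized time is then $\Ot(n^{2-2\gamma/3})$ for random rates and $\Ot(n^{2-\gamma/3})$ for fixed rates.

Polynomially many absences are also necessary. Take the instance of Theorem~\ref{thm:omv} with $\Theta(1/\eps)$ agents, few enough that all of them participate with probability at least $1/2$. Conditioning on this event at most doubles the expected time. So under OMv no truly subquadratic bound holds for $\eps=n^{-1+o(1)}$.
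\end{remark}

\subsection{Sublinear Repair for Short Lists}\label{sec:sparse}

Now suppose that all agents are regular and the scores are given. Let $m\ge2$ bound the number of present agents and acceptable present pairs at all times. The unique stable matching is found by scanning the pairs by decreasing score and taking each pair whose agents are both unmatched.

\begin{theorem}\label{thm:sparse}
After $O(m\log m)$ preprocessing time, a deterministic data structure handles the arrival or departure of an agent with $d$ pairs in amortized time $O((m^{2/3}+d)\log m)$. It returns the stable partner of any agent in time $O(\log^2m)$.
\end{theorem}

\subsubsection{Keys and pipes}

We work in phases of $r=\lceil m^{1/3}\rceil$ steps and keep departed agents until the phase ends. The pairs of an agent, in order of decreasing score, cut a \emph{wire} for that agent into \emph{segments}. Each pair has two incoming and two outgoing segments.

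Give the first segment of each wire a \emph{key} from a linearly ordered set. At each pair, send the smaller incoming key along the worker's wire and the larger along the firm's wire. The \emph{bit} of a segment is $1$ if its key exceeds a threshold, and $0$ otherwise.

We arrange that the first bit is $1$ for present workers and absent firms, and $0$ for all other agents. At a pair, the bits change only if the worker has $1$ and the firm has $0$, and then both change. So the bits simulate the greedy scan. The bit of a present agent changes exactly at its matched pair, if it has one.

When a phase begins, all keys are $\pm\infty$. Each agent that arrives or departs during the phase gets its own finite key. Since every pair only permutes its incoming keys, a finite key occupies a path of segments along which scores decrease. We call this path a \emph{pipe}. There are at most $r$ pipes. Two pipes \emph{meet} at a pair if both pass through it.

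\begin{lemma}\label{lem:swap}
Suppose two agents with consecutive finite keys exchange them. If their pipes do not meet, no pipe changes as a path. Otherwise the two pipes exchange their parts after their first meeting, and no other pipe changes.
\end{lemma}

\begin{proof}
The two keys compare in the same way with every third key. So every pair that is scanned before the first meeting routes its keys as before. At the first meeting the incoming keys are exchanged, so each outgoing segment receives the same key as before. From then on the scan is identical to the old one.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:sparse}}

Store each wire and each pipe in a balanced tree ordered by score. A segment records either its infinite key or its node in the tree of its pipe. For every two pipes $P,Q$, store the pairs at which they meet in a further tree $B(P,Q)$. Keep the order of the finite keys and the position of the threshold among them. The bit of a segment can then be read in $O(\log m)$ time. Binary search on a wire answers a partner query in $O(\log^2m)$ time. Updates use three operations.

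\emph{Exchange.} Suppose $P$ and $Q$ have consecutive keys. If $B(P,Q)$ is nonempty, let $e$ be its first pair. Split $P$ and $Q$ at $e$ and rejoin them crosswise. Do the same with $B(P,R)$ and $B(Q,R)$ for each other pipe $R$. The tree $B(P,Q)$ is unchanged. By Lemma~\ref{lem:swap}, this exchanges the two keys, in $O(r\log m)$ time.

\emph{Activation.} Replace an agent's key $-\infty$ by a finite key below all finite keys and the threshold. The case $+\infty$ is symmetric. The only segments whose keys change are those of the new pipe, and they all had infinite keys. Trace this pipe and record its meetings, in $O(\log m)$ time per segment. Exchanges preserve the set of segments with finite keys, so each segment is traced at most once per phase.

\emph{Insertion.} Add a new worker with key $-\infty$, or a new firm with key $+\infty$. The agent is then absent, and at each new pair both wires keep their keys. Each new pair only subdivides one existing segment, which takes $O(\log m)$ time.

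On an arrival, first insert the agent. On an arrival or a departure, activate the agent if its key is infinite. Then bring its key next to the threshold by at most $r$ exchanges, and move the threshold past it. This flips the first bit of this agent and of no other.

At the end of a phase, discard the departed agents and rebuild. If $m'$ pairs were inserted during the phase, its total cost is $O((m+m'+r^3)\log m)$. Charge $m'$ to the arrivals and divide the rest among the $r$ steps. \qed

\begin{remark}
Theorem~\ref{thm:sparse}, and Theorem~\ref{thm:aligned} with $k=0$, extend to the greedy matching of a non-bipartite graph with any order on its edges. Make a worker and a firm for each vertex, and give the two copies of each edge consecutive scores. By induction on the scan, both copies are taken exactly when the original edge is.
\end{remark}

\begin{remark}
\textbf{Open Problem.} Can the exponent $2/3$ in Theorem~\ref{thm:sparse} be lowered? Under OMv, update and query times cannot both be $O(m^{1/2-\gamma})$. To see this, let the ones of $Z$ be the acceptable pairs. Disable each row and column outside the supports of $u$ and $v$ by the arrival of a private partner of high score. Then $O(N)$ steps and $N$ queries determine $u^{\top}Zv$.
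\end{remark}

\begin{remark}
\textbf{Open Problem.} Is near-linear update time possible in the setting of Theorem~\ref{thm:random}? In the worst case, can fast matrix multiplication handle an adjacent swap in truly subquadratic time?
\end{remark}

\end{document}
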